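\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktoc=all]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}

\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\bbar}{\overline}
\newcommand{\FL}{\FF_{\bbar L}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\maps}{Maps}

\begin{document}

\title{Flexibility and the $h$-principle on stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mj and Sen that a stratumwise flexible stratified sheaf with flexible homotopy fiber sheaves satisfies the parametric $h$-principle. We show that such a sheaf is in fact flexible in the sense of Gromov. This rests on two observations:
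\begin{enumerate}
\item a lifting problem parametrized by a cube can be transferred to a homotopy fiber sheaf,
\item flexibility can be tested on a closed set and its complement.
\end{enumerate}
We also specify the base sections over which the homotopy fibers are to be taken, and show by an example that a single one does not always suffice.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

In Gromov's sheaf-theoretic approach to the $h$-principle \cite[Section 2.2]{Gromov}, the solutions of a differential relation are regarded as a \emph{continuous sheaf}, i.e.\ a sheaf of quasitopological spaces. Such a sheaf is \emph{flexible} if its restriction maps between compact sets are fibrations. The basic theorem of the subject says that a flexible sheaf on a polyhedron satisfies the parametric $h$-principle.

Mj and Sen \cite{MS} carried this theory over to a stratified space $X$. Their \emph{stratified continuous sheaves} consist of a continuous sheaf $\FL$ on the closure of each stratum $L$, together with restriction morphisms between these. For $S<L$, the stratum $S$ then carries an \emph{intrinsic} sheaf $\FF_S=i_S^*\FF_{\bbar S}$, an \emph{extrinsic} sheaf $i_S^*\FL$, and a morphism
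$$\res^L_S: i_S^*\FL\longrightarrow\FF_S .$$
The main theorem of \cite{MS} obtains the parametric $h$-principle from two conditions, each of which concerns sheaves on manifolds only:
\begin{enumerate}
\item \emph{Stratumwise flexibility:} the intrinsic sheaves $\FF_S$ are flexible.
\item \emph{Infinitesimal flexibility across strata:} the homotopy fiber sheaves $\HH^L_S$ of the morphisms $\res^L_S$ are flexible.
\end{enumerate}
The purpose of this paper is to give a short proof of that theorem.

\medskip

\noindent{\bf Base sections:} A homotopy fiber is taken over a base section $\psi$. In \cite[Section 3.2]{MS}, a global section is fixed for expository convenience and then dropped from the notation. If (2) is imposed over this one section only, the theorem is false (Example \ref{eg-base}), because a homotopy fiber says nothing about the other path components of the base. We therefore ask that (2) hold over enough local base sections to reach the relevant path components of the stalks of $\FF_S$ (Definition \ref{def-inf}). This covers the reading in which (2) holds for every choice of local base section. It also covers a single $\psi$ when the stalks are path connected. For a single $\psi$ and no further assumption, we prove the theorem for the subsheaf determined by the components of $\psi$ (Corollary \ref{cor-single}).

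\subsection{Statement of results}
Our main theorem is the following (see Theorem \ref{thm-main}).

\begin{theorem}\label{thm-intro}
Let $\FF=\{\FL\}$ be a stratified continuous sheaf which is stratumwise flexible and infinitesimally flexible across strata. Then every $\FL$ is flexible, and $\FF$ satisfies the parametric $h$-principle.
\end{theorem}

The second conclusion is \cite[Theorems 1.4 and 4.44]{MS}. The first is stronger and appears to be new. Its converse also holds (Remark \ref{rmk-converse}), so that (1) and (2) together characterize flexibility. An example in \cite{MS} suggests otherwise, but it does not satisfy (1); see Remark \ref{rmk-constant}.

The only earlier proof we know is that of \cite[Sections 4.3 and 4.4]{MS}. It propagates the $h$-principle itself from one stratum to the next, and so it has to glue weak homotopy equivalences. This is done with long exact sequences, sections over deleted neighborhoods, towers of fibrations, the cogluing theorem of \cite{BH}, auxiliary sheaves on unions of strata, and nested inductions. We propagate flexibility instead. This requires only the extension of a given homotopy, and none of these tools is needed. Formal sections enter in the last line, through Gromov's theorem that flexibility implies the parametric $h$-principle. That theorem and the triangulability of stratified spaces are the only substantial results we quote, and both are also taken as known in \cite[Theorems 4.12 and 2.9]{MS}.

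The closest earlier statements are \cite[Lemma 4.38 and Remark 4.39]{MS}. There the $h$-principle is deduced from flexibility of all the extrinsic sheaves, which is treated as a more restrictive hypothesis. Lemma \ref{lem-cube} below shows that it is not. Our other step, Lemma \ref{lem-glue}, is modeled on the classical extension arguments for soft sheaves \cite[II.3.4]{Godement} and on Gromov's localization lemma \cite[p.~79]{Gromov}. The idea of using flexibility on a stratum to continue a homotopy given near its boundary also underlies \cite[Lemma 4.33]{MS}.

\subsection{Outline of the paper}
Section \ref{sec-prel} recalls the definitions. Section \ref{sec-hprin} contains the whole proof of Theorem \ref{thm-intro}. Section \ref{sec-hyp}, on which the proof does not depend, treats the converse and the role of base sections.

\section{Continuous sheaves and flexibility}\label{sec-prel}

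\subsection{Families of sections}\label{sec-families}
Let $\GG$ be a continuous sheaf on a metrizable space $Y$. For $A\subset Y$, one sets $\GG(A)=\varinjlim\GG(U)$, the limit being over open sets $U\supset A$. For a compact polyhedron $P$, a continuous map $P\to\GG(A)$ will be called a \emph{family over $A$}. As usual, a family is represented by a continuous map $P\to\GG(U)$ for some open $U\supset A$, and two representatives are identified when they agree on a smaller neighborhood of $A$. (See \cite[Section 1.4.1]{Gromov} and the proof of \cite[Lemma 4.28]{MS}; a formal treatment is in \cite[Section 1.1.4]{Yamazaki}.) In particular, finitely many identities between families over $A$ hold on a common neighborhood of $A$. The restriction of $\GG$ to a subspace $S$ satisfies $(i_S^*\GG)(K)=\GG(K)$ for compact $K\subset S$.

\begin{defn}\label{def-flex}
$\GG$ is \emph{flexible} if, for all compact sets $K\subset C$ in $Y$, the map $\GG(C)\to\GG(K)$ has the homotopy lifting property for compact polyhedra.
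\end{defn}

Write $I=[0,1]$. As for topological spaces, it suffices to test the lifting property on cubes $I^n$, $n\geq0$. Indeed, one lifts over one simplex $\sigma$ at a time, using the homeomorphism
$$(\sigma\times I,\ \sigma\times\{0\}\cup\partial\sigma\times I)\cong(I^n\times I,\ I^n\times\{0\}).$$
The lifts fit together because continuity of a map into a quasitopological space can be checked on a finite closed cover.

The sheaf $\GG^\bullet$ of \emph{formal sections} is the restriction to the diagonal of the sheaf on $Y\times Y$ given by $U\times V\mapsto\maps(U,\GG(V))$. Constant maps define a morphism $\Delta:\GG\to\GG^\bullet$. One says that $\GG$ satisfies the \emph{parametric $h$-principle} if $\Delta:\GG(U)\to\GG^\bullet(U)$ is a weak homotopy equivalence for every open $U\subset Y$.

\begin{theorem}[Gromov {\cite[p.~76]{Gromov}}]\label{thm-gromov}
A flexible continuous sheaf on a locally compact countable polyhedron satisfies the parametric $h$-principle.
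\end{theorem}

\subsection{Stratified sheaves and homotopy fibers}\label{sec-strat}
A \emph{stratified space} $X$ is an abstractly stratified space in the sense of Mather \cite{Mather}, as in \cite[Definitions 2.1 and 2.6]{MS}. We use only the following properties.
\begin{enumerate}
\item[(S1)] $X$ is a metrizable space, partitioned into a locally finite collection of strata.
\item[(S2)] A stratum $S$ that meets the closure of a stratum $L$ lies in $\bbar L$. This relation, written $S\leq L$, is a partial order.
\item[(S3)] Each $\bbar L$ is a locally compact countable polyhedron, by the triangulation theorem \cite{Goresky}.
\end{enumerate}

A \emph{stratified continuous sheaf} $\FF$ on $X$ \cite[Definition 3.8]{MS} provides a continuous sheaf $\FL$ on each $\bbar L$, and morphisms $i_{\bbar S}^*\FL\to\FF_{\bbar S}$ for $S<L$. Restricting these to $S$ gives the morphisms $\res^L_S:i_S^*\FL\to\FF_S$ of the Introduction. By definition, $\FF$ satisfies the \emph{parametric $h$-principle} if every $\FL$ does \cite[Definition 4.17]{MS}. It is \emph{stratumwise flexible} if every $\FF_S$ is flexible.

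Let $S<L$. A \emph{base section} is an element $\psi\in\FF_S(V)$, where $V\subset S$ is open. The \emph{homotopy fiber sheaf} $\HH^L_S(\psi)$ assigns to an open set $V'\subset V$ the space
$$\big\{(e,\gamma)\in (i_S^*\FL)(V')\times\maps(I,\FF_S(V')) \ :\ \gamma(0)=\res^L_S e,\ \ \gamma(1)=\psi|V'\big\}.$$
Thus a family in $\HH^L_S(\psi)$ over a compact set $K\subset V$ is a pair of families $f:P\to\FL(K)$ and $\gamma:P\times I\to\FF_S(K)$ with $\gamma(\cdot,0)=\res^L_S f$ and $\gamma(\cdot,1)=\psi|K$.

\begin{defn}\label{def-inf}
$\FF$ is \emph{infinitesimally flexible across strata} if, for all $S<L$, all $x\in S$ and every germ $e\in(\FL)_x$, there is a base section $\psi$ defined near $x$ such that
\begin{enumerate}
\item $\HH^L_S(\psi)$ is flexible, and
\item $\res^L_S e$ is joined to $\psi_x$ by a path in the stalk $(\FF_S)_x$.
\end{enumerate}
\end{defn}

If all the homotopy fiber sheaves are flexible, this holds with $\psi$ a representative of $\res^L_S e$. If the stalks of $\FF_S$ are path connected, item (2) is automatic and one section $\psi\in\FF_S(S)$ is enough.

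\section{Flexibility from stratumwise conditions}\label{sec-hprin}

\noindent{\bf Scheme:} We fix the initial family $a$ of a lifting problem, and study the compact sets over which deformations of $a$ can always be extended.
\begin{enumerate}
\item Section \ref{sec-glue} shows that this property passes from a closed subset and its complement to the whole.
\item Section \ref{sec-cube} establishes it for small compact subsets of a stratum.
\item Section \ref{sec-main} combines the two by induction on the number of strata.
\end{enumerate}

\subsection{Gluing deformations}\label{sec-glue}
Let $\GG$ be a continuous sheaf on a metrizable space $Y$. We begin with a standard fact.

\begin{lemma}\label{lem-paste}
Let $A,B\subset Y$ be compact. Families $P\to\GG(A)$ and $P\to\GG(B)$ that agree over $A\cap B$ are the restrictions of a unique family $P\to\GG(A\cup B)$.
\end{lemma}

\begin{proof}
Take representatives on open sets $U\supset A$ and $V\supset B$. They agree on an open set $W$ with $A\cap B\subset W\subset U\cap V$. The disjoint compact sets $A\setminus W$ and $B\setminus W$ have disjoint open neighborhoods $U'\subset U$ and $V'\subset V$. Then $U'\cup W$ and $V'\cup W$ are neighborhoods of $A$ and $B$ with intersection $W$, and the sheaf axiom glues the representatives. Uniqueness holds because families that agree near $A$ and near $B$ agree near $A\cup B$.
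\end{proof}

Fix an open set $O\subset Y$ and a continuous map $a:I^n\to\GG(O)$.

\begin{defn}\label{def-aflex}
A \emph{deformation} of $a$ over a compact set $K\subset O$ is a family $h:I^n\times I\to\GG(K)$ with $h(\cdot,0)=a|K$. A compact set $C\subset O$ is \emph{$a$-flexible} if every deformation of $a$ over a compact subset of $C$ extends to a deformation of $a$ over $C$.
\end{defn}

By Section \ref{sec-families}, $\GG$ is flexible if and only if, for all $O$, $n$ and $a$, every compact subset of $O$ is $a$-flexible. A compact subset of an $a$-flexible set is clearly $a$-flexible. By the uniqueness in Lemma \ref{lem-paste}, gluing two deformations of $a$ gives a deformation of $a$.

\begin{lemma}\label{lem-glue}
Let $Z\subset C$ be compact subsets of $O$. If $Z$ and all compact subsets of $C\setminus Z$ are $a$-flexible, then so is $C$. In particular, a finite union of $a$-flexible sets is $a$-flexible.
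\end{lemma}

\begin{proof}
Let $h$ be a deformation over a compact set $K\subset C$. Extend $h|(K\cap Z)$ over $Z$ and glue the result to $h$. This gives a deformation over $K\cup Z$. It is represented by a map $h':I^n\times I\to\GG(U)$ with $h'(\cdot,0)=a|U$, for some open set $U$ with $K\cup Z\subset U\subset O$.

Choose an open set $W$ with $K\cup Z\subset W\subset\bbar W\subset U$, and put
$$N=C\cap\bbar W,\qquad D=C\setminus W.$$
The set $D$ is compact and disjoint from $Z$, so $h'|(N\cap D)$ extends to a deformation over $D$. Gluing this to $h'|N$ gives a deformation over $N\cup D=C$. It extends $h$, since $K\subset N$.

For a union $A\cup B$ of two $a$-flexible sets, take $C=A\cup B$ and $Z=A$.
\end{proof}

\subsection{Passing to the homotopy fiber}\label{sec-cube}
Let $\FF$ be a stratified continuous sheaf and $L$ a stratum. We now take $\GG=\FL$, so that $O$ is open in $\bbar L$ and $a:I^n\to\FL(O)$. The origin of a cube is denoted by $0$.

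\begin{lemma}\label{lem-cube}
Let $S<L$, and let $\psi\in\FF_S(V)$ be a base section with $\HH^L_S(\psi)$ flexible. Let $C\subset O\cap V$ be compact, and suppose that there is a path $\beta:I\to\FF_S(C)$ from $\res^L_S a(0)|C$ to $\psi|C$. Then $C$ is $a$-flexible.
\end{lemma}

\begin{proof}
Let $K\subset C$ be compact, and let $f:I^m\to\FL(K)$ be any family with $f(0)=a(0)|K$. Contracting the cube to its origin and then following $\beta$, we define
$$
\gamma_f(z,s)=
\begin{cases}
\res^L_S f\big((1-2s)z\big), & 0\leq s\leq \tfrac12,\\[2pt]
\beta(2s-1)|K, & \tfrac12\leq s\leq1.
\end{cases}
$$
The two formulas agree at $s=\frac12$. Also $\gamma_f(\cdot,0)=\res^L_S f$ and $\gamma_f(\cdot,1)=\psi|K$. Hence $(f,\gamma_f)$ is a family in $\HH^L_S(\psi)$ over $K$.

Now let $h$ be a deformation of $a$ over $K$. Apply the construction to $a$ over $C$, with $m=n$, and to $h$ over $K$, with $m=n+1$. The contraction of $I^n\times I$ preserves the face $I^n\times\{0\}$. So $(h,\gamma_h)$ is a homotopy in $\HH^L_S(\psi)(K)$ that starts at $(a,\gamma_a)|K$. By flexibility, it lifts to a homotopy in $\HH^L_S(\psi)(C)$ that starts at $(a,\gamma_a)$. The first component of this lift is a deformation of $a$ over $C$ extending $h$.
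\end{proof}

\subsection{The parametric $h$-principle}\label{sec-main}

\begin{theorem}\label{thm-main}
Let $\FF$ be a stratified continuous sheaf on a stratified space $X$. Suppose that
\begin{enumerate}
\item $\FF$ is stratumwise flexible, and
\item $\FF$ is infinitesimally flexible across strata (Definition \ref{def-inf}).
\end{enumerate}
Then $\FL$ is flexible for every stratum $L$, and $\FF$ satisfies the parametric $h$-principle.
\end{theorem}

\begin{proof}
Fix $L$, an open set $O\subset\bbar L$ and a continuous map $a:I^n\to\FL(O)$. We show that every compact set $C\subset O$ is $a$-flexible.

\smallskip
\noindent{\bf $C$ lies in a single stratum $S$:} If $S=L$, this follows from (1). Let $S<L$ and $x\in C$. Applying (2) to the germ of $a(0)$ at $x$, we obtain a base section $\psi$ with $\HH^L_S(\psi)$ flexible, and a path in $(\FF_S)_x$ from $\res^L_S a(0)_x$ to $\psi_x$. On some neighborhood of $x$ in $S$, this path is represented by a path from $\res^L_S a(0)$ to $\psi$. By Lemma \ref{lem-cube}, $x$ therefore has an $a$-flexible compact neighborhood in $C$. Finitely many such neighborhoods cover $C$, so $C$ is $a$-flexible by Lemma \ref{lem-glue}.

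\smallskip
\noindent{\bf The general case:} By (S1), $C$ meets finitely many strata, and we induct on their number. There is nothing to prove if $C$ is empty. Otherwise, let $S$ be minimal among the strata that meet $C$. By (S2), the set $Z=C\cap S$ equals $C\cap\bbar S$. It is therefore compact, and $a$-flexible by the previous case. A compact subset of $C\setminus Z$ meets fewer strata than $C$ does, so it is $a$-flexible by induction. By Lemma \ref{lem-glue}, $C$ is $a$-flexible.

\smallskip
Thus $\FL$ is flexible. By (S3) and Theorem \ref{thm-gromov}, it satisfies the parametric $h$-principle.
\end{proof}

\section{The hypotheses: remarks and examples}\label{sec-hyp}

\subsection{Stratumwise conditions versus flexibility}

\begin{rmk}\label{rmk-converse}
Suppose, conversely, that every $\FL$ is flexible. Then so are the restrictions $\FF_S$ and $i_S^*\FL$. It follows, as observed by Gromov \cite[p.~77]{Gromov}, that $\HH^L_S(\psi)$ is flexible for every base section $\psi$. Indeed, to lift a homotopy $(h,\gamma)$, first lift $h$. The lift of $\gamma:P\times I^2\to\FF_S(K)$ is then prescribed over three sides of the square $I^2$. A homeomorphism of $I^2$ carries these onto one side, so flexibility of $\FF_S$ provides the lift. Hence the hypotheses of Theorem \ref{thm-main} are equivalent to flexibility of all the sheaves $\FL$.
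\end{rmk}

\begin{rmk}\label{rmk-constant}
In \cite[Examples 3.12 and 4.46]{MS}, a sheaf on $[0,\infty)$ is said to satisfy both hypotheses without being flexible. It is built from a map $f:A\to B$ that is not a fibration, and on the stratum $(0,\infty)$ it is the constant sheaf with value $B$. This constant sheaf is not flexible. Its restriction map for $\{1,2\}\subset[1,2]$ is the diagonal $B\to B\times B$. If the diagonal were a fibration, then lifting $t\mapsto(\gamma(0),\gamma(t))$ would show that every path $\gamma$ in $B$ is constant. But then every map to $B$, including $f$, would be a fibration. So the example does not conflict with Theorem \ref{thm-main}.
\end{rmk}

\subsection{A single base section}
The following example shows that the homotopy fibers over global sections do not suffice in general.

\begin{eg}\label{eg-base}
Let $X=\C\times[0,\infty)$, with strata $S=\C\times\{0\}\cong\C$ and $L=X\setminus S$. Let $T=\{0\}\cup\{|z|=1\}\subset\C$. For $U\subset X$ open, let $\FL(U)$ consist of the locally constant functions $u:U\cap S\to T$ that vanish at the origin whenever the origin lies in $U$. A map $P\to\FL(U)$ is continuous if the associated map $P\times(U\cap S)\to T$ is. Define $\FF_S$ in the same way with $\{0,1\}$ in place of $T$, and put $\res^L_S u=|u|$.

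The sheaf $\FF_L$ is the one-point sheaf, and all homotopies in $\FF_S$ are constant. So $\FF$ is stratumwise flexible. The only global section of either $\FL$ or $\FF_S$ is $\psi=0$. The sheaf $\HH^L_S(0)$ is again the one-point sheaf, and hence is flexible.

Now take $U=\C^*\times[0,\infty)$, so that $\FL(U)=T$. A formal section over $U$ gives a germ at each $z\in\C^*$, which we may evaluate at $z$. This defines a continuous map $\FL^\bullet(U)\to\maps(\C^*,T)$ that sends the image of $\Delta$ to constant maps. The element $(z,r)\mapsto z/|z|$ of $\maps(U,\FL(U))$ defines a formal section. Its image $z\mapsto z/|z|$ is not homotopic to a constant. Thus $\Delta$ is not surjective on $\pi_0$ over $U$, and the $h$-principle fails.
\end{eg}

A single base section does give the following.

\begin{cor}\label{cor-single}
Let $\FF$ be stratumwise flexible, and let $\psi_S\in\FF_S(S)$ be sections such that $\HH^L_S(\psi_S)$ is flexible for all $S<L$. Let $\FL^\psi(U)$ be the subspace of those $e\in\FL(U)$ for which $\res^L_S e_x$ lies in the path component of $(\psi_S)_x$, for all $S<L$ and $x\in U\cap S$. Then the subsheaf $\FL^\psi\subset\FL$ is flexible and satisfies the parametric $h$-principle.
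\end{cor}

\begin{proof}
The proof of Theorem \ref{thm-main} uses hypothesis (2) only at the germs of $a(0)$. So it applies whenever $a$ takes values in $\FL^\psi(O)$. Each $\FL^\psi(U)$ is a union of path components of $\FL(U)$, so every deformation of such an $a$ stays in $\FL^\psi$. Hence $\FL^\psi$ is flexible, and Theorem \ref{thm-gromov} applies.
\end{proof}

\end{document}
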